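\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\z}{\mathscr{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of a corrected normal approximation bound\\ for point processes: application to Hawkes processes}
\author{Claude}
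\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we revisit the Wasserstein bound of Coutin, Massat and R\'eveillac for compensated integrals of point processes. That bound is false as printed, and we give counterexamples. Under the same hypotheses, we prove a corrected bound, which has an additional term and the right dependence on the variance. The proof takes one page, rests on two Taylor expansions towards a common random variable, and requires no monotonicity of the intensity. The rates $T^{-1/2}$ stated by these authors for non-linear and for discrete Hawkes processes follow at full strength.
\end{abstract}

\section{Introduction}

The combination of Stein's method and Malliavin's calculus is due to Nourdin and Peccati \cite{NP} on the Gaussian space, and to Peccati, Sol\'e, Taqqu and Utzet \cite{PSTU} on the Poisson space. Torrisi \cite{Tor} applied it to point processes with a stochastic intensity, by means of the Poisson imbedding used by Br\'emaud and Massouli\'e \cite{BM}. The leading example is the Hawkes process $H$ with intensity
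\begin{equation}\label{eq:hawkes}
\lambda_t=h\Big(\mu+\int_{(0,t)}\phi(t-s)\,dH_s\Big),
\end{equation}
for which central limit theorems were proved by Bacry, Delattre, Hoffmann and Muzy \cite{BDHM} and by Zhu \cite{Zhu}. For linear $h$, the Wasserstein estimate
\begin{equation}\label{eq:rate}
d_W\bigg(\frac{H_T-\int_0^T\lambda_t\,dt}{\sqrt T},\Ncal(0,\sigma^2)\bigg)\le\frac C{\sqrt T}
\end{equation}
was obtained by Hillairet, Huang, Khabou and R\'eveillac \cite{HHKR} for exponential and Erlang kernels, then by Khabou, Privault and R\'eveillac \cite{KPR} for general non-negative kernels.

Coutin, Massat and R\'eveillac \cite{CMR} consider, for predictable processes $f,g$ and a Poisson measure $N$,
\[
F=\iint_{[0,T]\times\RR_+}\frac{\ind{\theta\le f(t)}}{\sqrt{Tg(t)}}\,\big(N(dt,d\theta)-dt\,d\theta\big).
\]
Their main result, \cite[Theorem 3.2.7]{CMR}, consists of three bounds on $d_W(F,\Ncal(0,\sigma^2))$. From it they deduce \eqref{eq:rate} for non-linear $h$ and signed $\phi$. Massat extends the approach to a functional setting in \cite{Mas1}, and uses the first bound in its original form in \cite{Mas2}. We know of no other proof.

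\medskip
In this paper, we look for a simpler proof of that theorem. \emph{The printed statement cannot be proved, because it is false.} For $g\equiv1$ and $\sigma=1$, its first two items read
\begin{equation}\label{eq:false}
d_W(F,\Ncal(0,1))\le\EE\Big|1-\frac1T\int_0^Tf(t)\,dt\Big|+\frac1{T^{3/2}}\,\EE\int_0^Tf(t)\,dt,
\end{equation}
and this fails even if the right-hand side is multiplied by an arbitrary constant. The right-hand side of the third item can be negative. We therefore prove a corrected statement, Theorem \ref{thm:main}, with no additional hypothesis. The new term measures the effect of one extra point on the future of $f$. It is of order $T^{-1/2}$ for stable Hawkes processes, so we recover Theorems 4.3.18, 4.4.23, 6.6 and 6.7 of \cite{CMR} in full. We do not revisit the limiting variance in the locally stationary case, nor the estimates in the nearly unstable case.

The closest earlier argument is that of \cite[Theorem 3.1 and Lemma 4.1]{KPR}. For a linear Hawkes process, an extra point can only raise the intensity. The atoms of $N$ gained in this way lie above the graph of $f$, so their compensated count is orthogonal to every function of $F$. (This is a form of the Markov property for stopping sets, see Zuyev \cite{Zuy}.) Under inhibition atoms are also lost, and for those the orthogonality fails. Our observation is that the lost atoms lie above the graph of the \emph{perturbed} intensity, so they are orthogonal to every function of the \emph{perturbed} variable. We therefore do not expand one of the two variables around the other, but expand from each of them towards a third one. One computation then serves all three items, and none of the lemmata of \cite{CMR} is needed. Three ideas are taken from \cite{CMR}: the second integration by parts in item 3, the use of the Clark--Ocone formula, and the coupling with the stationary process.

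\medskip
The paper is organized as follows. Section \ref{sec:prelim} recalls the classical tools. Section \ref{sec:general} contains the general bound, its proof and the counterexamples. Sections \ref{sec:hawkes} and \ref{sec:discrete} deal with non-linear and discrete Hawkes processes, using one lemma which is proved in Section \ref{sec:tech}.

\section{Notations and preliminaries}\label{sec:prelim}

We fix $T>0$. The letters $x=(t,\theta)$ and $y=(s,\rho)$ denote points of $[0,T]\times\RR_+$, and integrals in $dx$ or $dy$ run over this set.

\subsection{Tools from stochastic analysis on the Poisson space}

Let $N$ be the canonical Poisson measure on $\RR\times\RR_+$ with Lebesgue intensity, and $(\Fcal_t)$ its natural filtration. We write $\EE_t=\EE[\,\cdot\mid\Fcal_t]$, which amounts to integrating out the atoms after time $t$. The map $\eps_x^+$ adds an atom at $x$. For a random variable or a process $\Phi$ we set
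\[
\Phi^x:=\Phi\circ\eps_x^+,\qquad D_x\Phi:=\Phi^x-\Phi .
\]
If $w=(w_y)$ is predictable, so is $w^x$, and $D_xw_y=0$ for $s\le t$.

Mecke's formula \cite[Theorem 4.1]{LPbook} states that $\EE\int\Psi_y\,N(dy)=\EE\int(\Psi_y)^y\,dy$ for every measurable $\Psi\ge0$. Taking for $\Psi$ the indicator of a null event, we see that
\begin{equation}\label{eq:transfer}
\text{an almost sure property of $\omega$ also holds at $\eps_x^+\omega$, for almost every $(\omega,x)$.}
\end{equation}

For predictable $w$ with $\int|w_y|\,dy<\infty$ a.s., we define pathwise
\[
\delta(w):=\int w_y\,N(dy)-\int w_y\,dy .
\]
Let $\Scal$ be the set of such $w$ with $\EE\int w_y^2\,dy<\infty$. It contains the class of the same name in \cite{CMR}. For $w\in\Scal$, It\^o's isometry \cite[Section II.1d]{JS} reads
\begin{equation}\label{eq:iso}
\EE[\delta(w)]=0,\qquad\EE[\delta(w)^2]=\EE\int w_y^2\,dy .
\end{equation}
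If moreover $\Phi$ is bounded and $\EE\int|w_yD_y\Phi|\,dy<\infty$, we have the integration by parts formula
\begin{equation}\label{eq:ibp}
\EE[\Phi\,\delta(w)]=\EE\int w_y\,D_y\Phi\,dy .
\end{equation}
Indeed, for the integrable process $w\ind{|w|>1/n}$ this is Mecke's formula, and one lets $n\to\infty$ using \eqref{eq:iso}. When $w$ vanishes up to time $t$, we may freeze the atoms up to $t$. Then \eqref{eq:iso} and \eqref{eq:ibp} hold with $\EE_t$ in place of $\EE$, both in the hypotheses and in the conclusions.

For the applications only, we need the variance identity given by the Clark--Ocone formula \cite{LP}: if $\Phi$ is a square integrable function of the atoms in $[0,T]\times\RR_+$, then
\begin{equation}\label{eq:CO}
\operatorname{Var}(\Phi)=\EE\int\big(\EE_t[D_x\Phi]\big)^2\,dx .
\end{equation}

\subsection{Tools from Stein's method}

The distance $d_W(X,Y)$ is the supremum of $|\EE[\ell(X)]-\EE[\ell(Y)]|$ over $1$-Lipschitz functions $\ell$. For such an $\ell$ and $G\sim\Ncal(0,\sigma^2)$, the equation $\sigma^2v'(z)-zv(z)=\ell(z)-\EE[\ell(G)]$ has a solution in
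\[
\mathscr F_\sigma:=\big\{v\in C^1(\RR)\text{ bounded}:\ \|v'\|_\infty\le1/\sigma,\ v'\text{ is $(2/\sigma^2)$-Lipschitz}\big\}.
\]
For $\sigma=1$ this is \cite[Lemma 2.4]{CGS}. In general, take $v(z)=v_1(z/\sigma)$, where $v_1$ is the solution for $\sigma=1$ and the test function $\ell(\sigma\,\cdot)/\sigma$. Hence, for integrable $X$,
\begin{equation}\label{eq:stein}
d_W(X,G)\le\sup_{v\in\mathscr F_\sigma}\big|\EE[Xv(X)-\sigma^2v'(X)]\big| .
\end{equation}

\section{A corrected estimate for counting processes}\label{sec:general}

\subsection{Notations and assumptions}

\begin{notation}
Let $f\ge0$ and $g>0$ be predictable processes on $[0,T]$. We set
\[
\z_x:=\ind{\theta\le f(t)},\quad Z_t:=\frac1{\sqrt{Tg(t)}},\quad u_x:=\z_xZ_t,\quad F:=\delta(u),\quad V:=\int u_x^2\,dx=\frac1T\int_0^T\frac{f(t)}{g(t)}\,dt .
\]
Writing $\z D_xZ$ for the process $y\mapsto\z_yD_xZ_s$, we measure the effect of an extra atom on $g$ and on $f$ by
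\[
S_x:=\delta(\z D_xZ),\qquad K_x:=\EE_t\int_t^T|D_xf(s)|\,(Z_s^x)^2\,ds .
\]
\end{notation}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}
\item[(a)] $\EE\int(u_x+u_x^2)\,dx<\infty$, and $\z D_xZ\in\Scal$ for almost every $x$.
\item[(b)] For almost every $(\omega,x,s)$, if $\theta>f(t)$ then $D_xf(s)=D_xg(s)=0$.
\end{enumerate}
\end{assumption}

Both conditions follow from the hypotheses of \cite[Theorem 3.2.7]{CMR}, namely Assumptions 3.1.2 and 3.1.3 there and the condition in its first item.

\subsection{Upper bounds}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, let $\sigma>0$ and $G\sim\Ncal(0,\sigma^2)$, and set
\[
A:=\frac1\sigma\,\EE|\sigma^2-V|+\frac1{\sigma^2}\,\EE\int u_x\big(Z_t^2+S_x^2+K_x\big)\,dx .
\]
\begin{enumerate}
\item We have
\[
d_W(F,G)\le A+\frac1\sigma\,\EE\int u_x|S_x|\,dx .
\]
\item If $\z D_{(t,\theta)}Z=\z D_{(t,0)}Z$ whenever $\theta<f(t)$, then
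\begin{align*}
d_W(F,G)\le{}&\frac1\sigma\,\EE|\sigma^2-V|+\frac1{\sigma^2T^{3/2}}\,\EE\int_0^T\frac{f(t)}{g(t)^{3/2}}\,dt\\
&+\frac1{\sqrt T}\,\EE\int_0^T\frac{f(t)}{\sqrt{g(t)}}\bigg(\frac{|S_{(t,0)}|}\sigma+\frac{S_{(t,0)}^2}{\sigma^2}\bigg)dt+\frac1{\sigma^2}\,\EE\int u_xK_x\,dx .
\end{align*}
\item In all cases, and in particular for $f=g$ and $\sigma=1$, where $\sigma^2-V=0$,
\[
d_W(F,G)\le A+\frac2{\sigma^2}\,\EE\iint u_x\,\z_y\,|D_xZ_s|\,\Big(Z_s+|S_y|+\sqrt{K_y}\Big)\,dy\,dx .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In our notation, the first item of \cite[Theorem 3.2.7]{CMR} is
\begin{equation}\label{eq:CMR1}
d_W(F,G)\le\EE|\sigma^2-V|+\EE\int u_x\big(Z_t^2+S_x^2+|S_x|+2Z_t|S_x|\big)\,dx,
\end{equation}
and the second is the same inequality after integration in $\theta$. Thus, for $\sigma=1$, items 1 and 2 above drop $2Z_t|S_x|$ and add $K_x$. The powers of $\sigma$ are forced by scaling: if $Z$ and $\sigma$ are multiplied by $c\to0$, the left-hand side of \eqref{eq:CMR1} is multiplied by $c$, while its right-hand side is $O(c^2)$.
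\end{remark}

Before the proof, we state the special case used in all the applications.

\begin{proposition}\label{prop:count}
Let $\lambda\ge0$ be predictable and depend only on the atoms in $[0,T]\times\RR_+$. Set $H_T:=\int\ind{\theta\le\lambda_t}N(dx)$, $\Lambda_T:=\int_0^T\lambda_t\,dt$ and $m:=\EE[\Lambda_T]$. Suppose that $0<m<\infty$ and that, for some constant $\kappa$ and almost every $(\omega,x)$,
\begin{equation}\label{eq:kappa}
\EE_t\int_t^T|D_x\lambda_s|\,ds\le\kappa\,\ind{\theta\le\lambda_t}.
\end{equation}
\begin{enumerate}
\item We have $d_W\big(H_T-\Lambda_T,\Ncal(0,m)\big)\le1+2\kappa$.
\item If $\lambda\ge c$ for a constant $c>0$, and $F$ is defined with $f=g=\lambda$, then
\[
d_W\big(F,\Ncal(0,1)\big)\le\big(1+4\kappa+4\kappa^{3/2}\big)\frac{\sqrt m}{cT}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the bound to be proved is finite. Let $v\in\mathscr F_\sigma$. By \eqref{eq:ibp}, and since $V=\int u_xZ_t\,dx$,
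\begin{equation}\label{eq:start}
\EE[Fv(F)-\sigma^2v'(F)]=\EE[(V-\sigma^2)v'(F)]+\EE\int u_xR_x\,dx,
\end{equation}
where $R_x:=\EE_t[v(F^x)-v(F)-Z_tv'(F)]$.

\medskip\noindent\textbf{Atoms above the graph.}
The pathwise definition of $\delta$ gives $F^y=u_y+\delta(u^y)$. By Assumption \ref{ass}(b), and then by \eqref{eq:transfer}, we have almost everywhere
\begin{equation}\label{eq:above}
D_yF=0\ \text{ if }\rho>f(s),\qquad\qquad D_y(F^x)=0\ \text{ if }\rho>f^x(s).
\end{equation}

\noindent\textbf{The intermediate variable.}
Fix $x$ outside a null set, and work on the event $\{\theta\le f(t)\}\in\Fcal_t$. On this event $u_x=Z_t>0$, so $K_x<\infty$ a.s. Define the predictable processes
\[
p_y:=\ind{f(s)<\rho\le f^x(s)}Z_s^x,\qquad q_y:=\ind{f^x(s)<\rho\le f(s)}Z_s^x .
\]
They vanish up to time $t$ and satisfy $\EE_t\int(p_y^2+q_y^2)\,dy=K_x$. They are a.s.\ integrable, since $p\le u^x$ and $q\le u+\z D_xZ$. From $u^x-u=\z D_xZ+p-q$ we get
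\begin{equation}\label{eq:W}
W:=F+Z_t+S_x+\delta(p)=F^x+\delta(q).
\end{equation}
By \eqref{eq:above}, $p_y\,D_y(v'(F))=0$ and $q_y\,D_y(v'(F^x))=0$. Therefore \eqref{eq:ibp} gives
\begin{equation}\label{eq:orth}
\EE_t[v'(F)\,\delta(p)]=0,\qquad\EE_t[v'(F^x)\,\delta(q)]=0 .
\end{equation}

\noindent\textbf{Two Taylor expansions.}
Apply $|v(W)-v(z)-v'(z)(W-z)|\le\sigma^{-2}(W-z)^2$ at $z=F$ and at $z=F^x$. In view of \eqref{eq:W} and \eqref{eq:orth},
\begin{align*}
\big|\EE_t[v(W)-v(F)-v'(F)(Z_t+S_x)]\big|&\le\sigma^{-2}\,\EE_t\big[(Z_t+S_x+\delta(p))^2\big],\\
\big|\EE_t[v(W)-v(F^x)]\big|&\le\sigma^{-2}\,\EE_t\big[\delta(q)^2\big].
\end{align*}
The processes $\z D_xZ$ and $p$ have disjoint supports, so by \eqref{eq:iso} all cross terms on the right vanish. Subtracting, we obtain
\begin{equation}\label{eq:key}
\big|R_x-\EE_t[v'(F)S_x]\big|\le\sigma^{-2}\big(Z_t^2+\EE_t[S_x^2]+K_x\big).
\end{equation}

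\noindent\textbf{Conclusion.}
By \eqref{eq:stein}, \eqref{eq:start} and \eqref{eq:key},
\[
d_W(F,G)\le A+\sup_{v\in\mathscr F_\sigma}\EE\int u_x\,\big|\EE_t[v'(F)S_x]\big|\,dx .
\]
The bound $|v'|\le1/\sigma$ gives item 1, and integrating in $\theta$ gives item 2. For item 3, we use \eqref{eq:ibp} once more:
\[
\big|\EE_t[v'(F)S_x]\big|\le\frac2{\sigma^2}\,\EE_t\int\z_y\,|D_xZ_s|\;\EE_s|D_yF|\,dy .
\]
Finally, \eqref{eq:W} at the point $y$ and \eqref{eq:iso} give $\EE_s|D_yF|\le Z_s+\EE_s|S_y|+\sqrt{K_y}$ on $\{\z_y=1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
In both cases, Assumption \ref{ass}(b) follows from \eqref{eq:kappa}.

1. Take $f=\lambda$, $g\equiv1/T$ and $\sigma^2=m$. Then $Z\equiv1$, $F=H_T-\Lambda_T$, $V=\int u_x\,dx=\Lambda_T$, $S_x=0$ and $K_x\le\kappa$. Item 1 of Theorem \ref{thm:main} bounds the distance by
\[
m^{-1/2}\,\EE|\Lambda_T-m|+1+\kappa .
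\]
Since $|D_x(\Lambda_T\wedge n)|\le\int_t^T|D_x\lambda_s|\,ds$, relations \eqref{eq:CO} and \eqref{eq:kappa} give $\operatorname{Var}(\Lambda_T\wedge n)\le\kappa^2m$. Letting $n\to\infty$ yields $\EE|\Lambda_T-m|\le\kappa\sqrt m$.

2. Put $\zeta:=(cT)^{-1/2}$. The processes $Z$, $Z^x$ and $|D_xZ|$ are at most $\zeta$, and
\[
\lambda_s|D_xZ_s|=\frac{\sqrt{\lambda_s}}{\sqrt{\lambda_s}+\sqrt{\lambda_s^x}}\,Z_s^x\,|D_x\lambda_s|\le\zeta\,|D_x\lambda_s| .
\]
Hence $\z D_xZ\in\Scal$, and
\[
\EE_t\int\z_y|D_xZ_s|\,dy\le\kappa\zeta,\qquad\EE_t[S_x^2]\le\kappa\zeta^2,\qquad K_x\le\kappa\zeta^2 .
\]
Also $V=1$, and $\EE\int u_x\,dx=T^{-1/2}\,\EE\int_0^T\sqrt{\lambda_t}\,dt\le\sqrt m$. So item 3 of Theorem \ref{thm:main} bounds the distance by $\big(1+2\kappa+2\kappa(1+2\sqrt\kappa)\big)\zeta^2\sqrt m$.
\end{proof}

\subsection{Counterexamples to the uncorrected bounds}

The proof in \cite{CMR} removes $\delta(p-q)$ by means of Lemma 8.2 there. That lemma assumes $D_xf\ge0$, which is not a hypothesis of the theorem. It also concerns only terms linear in $\delta(p-q)$, whereas the Taylor remainder contains the square, whose conditional mean is $K_x$. We now show that the statement itself is affected. In both examples $f$ and $g$ take finitely many positive values and do not depend on the atoms on or above the graph of $f$, so Assumptions 3.1.2 and 3.1.3 of \cite{CMR} and the integrability condition of the first item hold.

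\begin{proposition}\label{prop:ce1}
For every $C>0$ there is a family $(f^T)_{T>0}$, with $D_xf^T\ge0$, such that for $g\equiv1$ and all large $T$ the left-hand side of \eqref{eq:false} exceeds $C$ times its right-hand side. In particular, items 1 and 2 of \cite[Theorem 3.2.7]{CMR} fail.
\end{proposition}

\begin{proof}
Let $L,\eta>0$, let $X_T:=\big(N([0,T/2]\times[0,2))-T\big)/\sqrt T$, and set
\[
f^T(t):=2\quad\text{for }t\le T/2,\qquad f^T(t):=2/T+2\eta^2\ind{X_T>L}\quad\text{for }t>T/2 .
\]
Let $\xi,\xi'$ be independent standard Gaussian variables, with density $\varphi$. As $V=1+1/T+\eta^2\ind{X_T>L}$, the right-hand side of \eqref{eq:false} converges as $T\to\infty$ to
\[
\eta^2\,\PP(\xi>L)\le\eta^2\varphi(L)/L .
\]
On the other hand, $F$ is bounded in $L^2$ and converges in law to $\xi+\eta\xi'\ind{\xi>L}$. We use the test function $z\mapsto(z-L)_+$, together with $z_+=z+z_-$ and $\EE[\xi']=0$, to get
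\[
\liminf_{T\to\infty}d_W(F,\xi)\ge\EE\big[\ind{\xi>L}(\xi-L+\eta\xi')_-\big]=\eta^2\int_0^\infty\varphi(L+\eta z)\,\EE[(\xi'-z)_+]\,dz .
\]
As $\eta\to0$, the last integral tends to $\frac12\varphi(L)\,\EE[(\xi'_+)^2]=\varphi(L)/4$. It suffices to choose $L>4C$ and then $\eta$ small.
\end{proof}

In this example the new term has the right size. Indeed, $\EE\int u_xK_x\,dx$ equals $\eta^2\sqrt T$ times the probability that a Poisson variable of mean $T$ equals $\lfloor T+L\sqrt T\rfloor$, so it tends to $\eta^2\varphi(L)$.

\medskip
The third item of \cite[Theorem 3.2.7]{CMR} assumes $f=g$ and the hypothesis of item 2.\footnote{We read that hypothesis for $\theta<f(t)$, as is needed where it is applied in \cite[Theorem 4.4.23]{CMR}. If imposed for every $\theta$, it would force $D_xZ=0$, because this holds for large $\theta$. Then $S_x=K_x=0$, and only the first term of \eqref{eq:CMR3} would remain.} It asserts that
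\begin{equation}\label{eq:CMR3}
\begin{aligned}
d_W(F,\Ncal(0,1))\le{}&\EE[F^3]+\frac1T\,\EE\int_0^T\!\!\int_t^T\sqrt{f(t)f(s)}\,\Big(|D_{(t,0)}Z_s|-2D_{(t,0)}Z_s\Big)\,ds\,dt\\
&+\frac1{\sqrt T}\,\EE\int_0^T\!\!\int_t^T\sqrt{f(t)}\,f(s)\,\big|S_{(s,0)}\,D_{(t,0)}Z_s\big|\,ds\,dt .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:ce2}
The right-hand side of \eqref{eq:CMR3} can be negative.
\end{proposition}

\begin{proof}
Take $T=2$ and $n:=N([0,1]\times[0,1))$. Let $f=g$ be equal to $1$ on $[0,1]$ and to $b$ on $(1,2]$, where $b=100$ if $n=0$ and $b=1$ otherwise. For $\theta<f(t)$,
\[
D_{(t,\theta)}Z_s=\frac9{10\sqrt2}\,\ind{n=0}\ind{t\le1<s}.
\]
So the second term of \eqref{eq:CMR3} equals $-2^{-3/2}\cdot9/e$. The third term vanishes, because $S_{(s,0)}=0$ for $s>1$. Next, $\sqrt2\,F=(n-1)+Y$, where the first three conditional moments of $Y$ given $n$ are $0$, $1$ and $b^{-1/2}$. Thus $\EE[F^3]=2^{-3/2}(1+\EE[b^{-1/2}])$, and the right-hand side of \eqref{eq:CMR3} is at most $2^{-3/2}(2-9/e)<0$.
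\end{proof}

\section{Application to non-linear Hawkes processes}\label{sec:hawkes}

\subsection{A bound uniform in time}

We first work with a time-dependent kernel, which covers non-linear, locally stationary and discrete Hawkes processes at once.

\begin{assumption}\label{ass:lip}
The process $\lambda\ge0$ is predictable, depends only on the atoms in $[0,T]\times\RR_+$, and satisfies $0<\EE[\Lambda_T]<\infty$. For almost every $(\omega,s)$,
\[
\lambda_s=h_s\Big(\iint_{(0,s)\times\RR_+}k(r,s)\,\ind{\rho\le\lambda_r}\,N(dr,d\rho)\Big),
\]
where $h$ and $k$ are deterministic and measurable, each $h_s$ is $\alpha$-Lipschitz, and $\alpha\sup_r\int_r^T|k(r,s)|\,ds\le a<1$.
\end{assumption}

\begin{theorem}\label{thm:uniform}
Under Assumption \ref{ass:lip},
\[
d_W\big(H_T-\Lambda_T,\ \Ncal(0,\EE[H_T])\big)\le\frac{1+a}{1-a}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:kappa} gives \eqref{eq:kappa} with $\kappa=a/(1-a)$. Since $\EE[H_T]=\EE[\Lambda_T]$, the claim is item 1 of Proposition \ref{prop:count}.
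\end{proof}

\subsection{Convergence rates, with and without variance reduction}

Let $\mu\in\RR$, let $h:\RR\to\RR_+$ be $\alpha$-Lipschitz, and let $\phi:\RR_+\to\RR$ satisfy $a:=\alpha\|\phi\|_1<1$. The Picard iteration in the proof of \cite[Theorem 1]{BM} constructs from $N$ two predictable intensities with bounded means. The first, $\lambda$, solves \eqref{eq:hawkes} with $dH_s=\int_{\RR_+}\ind{\rho\le\lambda_s}N(ds,d\rho)$. The second, $\lambda^\infty$, is stationary and solves the same equation with $(-\infty,t)$ in place of $(0,t)$.

We assume $h(\mu)>0$, as otherwise neither process has any point. Then $\sigma^2:=\EE[\lambda_0^\infty]>0$, and $\lambda$ satisfies Assumption \ref{ass:lip} with $h_s=h(\mu+\cdot)$ and $k(r,s)=\phi(s-r)$.

\begin{theorem}\label{thm:hawkes}
Let $T>0$.
\begin{enumerate}
\item We have
\[
d_W\Big(\frac{H_T-\Lambda_T}{\sqrt T},\Ncal(0,\sigma^2)\Big)\le\frac1{(1-a)\sqrt T}\Big(1+a+\alpha\sigma\int_0^\infty\sqrt r\,|\phi(r)|\,dr\Big).
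\]
\item If $\lambda\ge c$ for a constant $c>0$, then
\[
d_W\Big(\int_0^T\frac{dH_t-\lambda_t\,dt}{\sqrt{T\lambda_t}},\Ncal(0,1)\Big)\le\frac{1+4\kappa+4\kappa^{3/2}}{c\sqrt T}\sqrt{\frac{h(\mu)}{1-a}},\qquad\kappa:=\frac a{1-a}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Item 1 contains \cite[Theorem 4.3.18]{CMR}, which assumes $\int_0^\infty r|\phi(r)|\,dr<\infty$. Item 2 contains \cite[Theorem 4.4.23]{CMR}, where $h$ is non-decreasing and $\phi\ge0$, so that $c=h(\mu)$ is admissible.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hawkes}]
Let $m=\EE[\Lambda_T]$.

1. By Theorem \ref{thm:uniform}, it remains to compare $\Ncal(0,m/T)$ with $\Ncal(0,\sigma^2)$. Since $h$ is Lipschitz, the bounded function $e(s):=\EE|\lambda_s^\infty-\lambda_s|$ satisfies
\[
e(s)\le\alpha\sigma^2\int_s^\infty|\phi(r)|\,dr+\alpha\int_0^s|\phi(s-r)|\,e(r)\,dr .
\]
We integrate over $[0,T]$ and use $r\wedge T\le\sqrt{rT}$ to get
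\[
|m-T\sigma^2|\le\int_0^Te(s)\,ds\le\frac{\alpha\sigma^2\sqrt T}{1-a}\int_0^\infty\sqrt r\,|\phi(r)|\,dr .
\]
The distance between the two Gaussian laws is at most $|\sqrt{m/T}-\sigma|\le|m-T\sigma^2|/(\sigma T)$, which gives the claim.

2. Integrating $\lambda_s\le h(\mu)+\alpha\int_{(0,s)}|\phi(s-r)|\,dH_r$ gives $m\le Th(\mu)+am$. We conclude with Lemma \ref{lem:kappa} and item 2 of Proposition \ref{prop:count}.
\end{proof}

\section{Application to discrete Hawkes processes}\label{sec:discrete}

Let $\beta_0>0$, and let $(\beta_j)_{j\ge1}$ be non-negative with $a:=\sum_{j\ge1}\beta_j<1$ and $\sum_{j\ge1}j\beta_j<\infty$. Given $X_1,\dots,X_{j-1}$, let $X_j$ be a Poisson variable with mean $\ell_j:=\beta_0+\sum_{i<j}\beta_{j-i}X_i$. We set $H_n:=\sum_{j\le n}X_j$, $\Lambda_n:=\sum_{j\le n}\ell_j$ and $\varsigma^2:=\beta_0/(1-a)$. The next statement gathers Theorems 6.6 and 6.7 of \cite{CMR}.

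\begin{theorem}
There is $C>0$ such that, for all $n\ge1$,
\[
d_W\Big(\frac{H_n-\Lambda_n}{\sqrt n},\Ncal(0,\varsigma^2)\Big)\le\frac C{\sqrt n},\qquad d_W\Big(\frac{H_n-n\varsigma^2}{\sqrt n},\Ncal\Big(0,\frac{\varsigma^2}{(1-a)^2}\Big)\Big)\le\frac C{\sqrt n}.
\]
\end{theorem}

\begin{proof}
Realize $X_j$ as $N((j-1,j]\times[0,\ell_j])$, and set $\lambda_s:=\ell_{\lceil s\rceil}$. Assumption \ref{ass:lip} holds with $T=n$, $h_s(z)=\beta_0+|z|$ and $k(r,s)=\beta_{\lceil s\rceil-\lceil r\rceil}\ind{\lceil r\rceil<\lceil s\rceil}$. Exchanging the sums in $\Lambda_n$ gives
\begin{equation}\label{eq:disc}
H_n-\Lambda_n=(1-a)(H_n-n\varsigma^2)+e_n,\qquad e_n:=\sum_{i\le n}X_i\sum_{j>n-i}\beta_j\ge0 .
\end{equation}
By induction $\EE[X_i]\le\varsigma^2$, so $\EE[e_n]\le\varsigma^2\sum_jj\beta_j$. Taking expectations in \eqref{eq:disc} shows that $\EE[H_n]-n\varsigma^2$ is bounded, hence so is $\sqrt{\EE[H_n]}-\varsigma\sqrt n$. The first estimate now follows from Theorem \ref{thm:uniform}. The second follows from the first, from \eqref{eq:disc} and from the bound on $\EE[e_n]$.
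\end{proof}

\section{A technical lemma}\label{sec:tech}

The following is an integrated form of \cite[Lemma A.2.8]{CMR}. In this form it needs no result on Volterra equations.

\begin{lemma}\label{lem:kappa}
Under Assumption \ref{ass:lip}, inequality \eqref{eq:kappa} holds with $\kappa=a/(1-a)$.
\end{lemma}

\begin{proof}
Write $\z_y=\ind{\rho\le\lambda_s}$, and fix $x$ outside a null set. By \eqref{eq:transfer}, almost surely $\lambda^x$ is integrable on $[0,T]$ and solves the equation of Assumption \ref{ass:lip} with the atom $x$ added to $N$. It agrees with $\lambda$ up to time $t$. Subtracting the two equations, we get for almost every $s>t$
\[
|D_x\lambda_s|\le\alpha|k(t,s)|\,\z_x+\alpha\iint_{(t,s)\times\RR_+}|k(r,s)|\,|D_x\z_{(r,\rho)}|\,N(dr,d\rho).
\]
The process $I(s):=\int_t^s|D_x\lambda_r|\,dr$ is continuous, adapted and non-decreasing. Integrating over $\{s\in(t,T]:I(s)\le n\}$ gives
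\[
I(T)\wedge n\le a\,\z_x+a\iint_{(t,T]\times\RR_+}\ind{I(r)\le n}\,|D_x\z_{(r,\rho)}|\,N(dr,d\rho).
\]
The last integrand is predictable, and $\int_0^\infty|D_x\z_{(r,\rho)}|\,d\rho=|D_x\lambda_r|$. Taking $\EE_t$, we therefore find
\[
\EE_t[I(T)\wedge n]\le a\,\z_x+a\,\EE_t[I(T)\wedge n].
\]
It remains to rearrange and to let $n\to\infty$.
\end{proof}

\end{document}
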